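\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\CC{\mathbb C}\newcommand\RR{\mathbb R}\newcommand\QQ{\mathbb Q}
\newcommand\Cc{\mathcal C}\newcommand\Kc{\mathcal K}
\newcommand\Lc{\mathcal L}\newcommand\Fc{\mathcal F}
\newcommand\lt{\mathfrak t}\newcommand\lu{\mathfrak u}
\newcommand\lieg{\mathfrak g}\newcommand\Sym{\mathfrak S}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Kron}{Kron}\DeclareMathOperator{\Wt}{Wt}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title{An output-polynomial algorithm for the Kronecker cone, and the facets of other moment cones}
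\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm for the minimal list of inequalities of the moment cone of an arbitrary representation of a complex reductive group, and we bound its running time. The algorithm uses only the weights of the representation.

We prove that the Kronecker cone of $\CC^n\otimes\CC^n\otimes\CC^n$ has $n^{\Theta(n)}$ facets, and that the fermionic cone of $\bigwedge^r\CC^d$ has $d^{\Theta(d)}$ facets when $r/d$ stays away from $0$ and $1$. In both cases the running time is polynomial in the number $F$ of facets. In the first case it is at most $F^{3+o(1)}$.

We also replace the birationality test of Bulois, Denis and Ressayre by a linear program in the weights of the factors of one determinant. A single inequality can then be tested in randomized polynomial time.
\end{abstract}

\tableofcontents

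\section{Introduction}

\subsection{Moment cone of a representation}

Let $V$ be a finite-dimensional representation of a complex connected reductive group $G$. Fix opposite Borel subgroups $B,B^-$ with common maximal torus $T$, Weyl group $W$ and roots $\Phi\supset\Phi^+$. Set $\lt=X_*(T)\otimes\RR$ and let $\lt^*_+$ be the dominant chamber. A nonzero function $f$ is a \emph{$B^-$-eigenfunction of weight $\lambda$} if $f(bv)=\lambda(b)f(v)$ for all $b\in B^-$. The weights of the $B^-$-eigenfunctions in $\CC[V]$ generate a rational polyhedral cone
\[
\Cc(V)=\Cc(V,G)\subset\lt^*_+,
\]
the \emph{moment cone}. A facet of $\Cc(V)$ is \emph{general} if it meets the interior of $\lt^*_+$. The other facets lie in walls of the chamber. For a polyhedral cone $\Cc$, we write $F(\Cc)$ for the number of its facets.

Two families are of special interest in quantum physics.
\begin{enumerate}
\item The {\bf Kronecker cone} $\Kron(d_1,\dots,d_s)$ is the moment cone of $\CC^{d_1}\otimes\dots\otimes\CC^{d_s}$ under $\prod_i\GL_{d_i}$. Its points are the tuples of spectra of the one-body marginals of a tensor. We write $F(d_1,\dots,d_s)$ for its number of facets.
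\item The {\bf fermionic cone} is the moment cone of $\bigwedge^r\CC^d$ under $\GL_d$. Its inequalities are the generalized Pauli constraints.
\end{enumerate}

Brion \cite{Bri} described the general faces of moment polytopes recursively. Klyachko \cite{Kly} and Altunbulak--Klyachko \cite{AK} gave inequalities for the two families above. Ressayre \cite{Res10} characterized irredundant inequalities through the birationality of certain maps. Vergne and Walter \cite{VW} gave an infinitesimal description, whose list is usually redundant.

\subsection{Aim of the paper}

Bulois, Denis and Ressayre \cite{BDR} turned the birationality criterion into an algorithm for the minimal list of inequalities. They assume that $\Cc(V)$ has nonempty interior. They test dominance and birationality at random points, or by much slower symbolic computations, and they prove no bound on the running time. Our aim is an exact algorithm whose cost is controlled by the length of the list it has to write. This requires knowing how long that list is.

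\bigskip
{\bf Existing computation and bounds.}
Up to permuting the factors, \cite{BDR} finds $47$, $462$, $5\,333$ and $64\,792$ inequalities for $\Kron(n,n,n)$ with $n=4,5,6,7$. An algorithm for orbit closures, based on Gr\"obner bases, is given in \cite{vdB}. Families of inequalities valid in all dimensions are constructed in \cite{Res19,Mor}. The Horn cone is a face of a Kronecker cone, which gives an exponential lower bound on $F(n,n,n)$. We know of no earlier superexponential lower bound. Membership in a moment polytope is in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{BCMW}, but that result does not separate facets from redundant inequalities.

\subsection{Main contributions}

Let $\Wt(V)$ be the set of weights of $V$, with multiplicities $m_\chi$. Write $\psi>\chi$ if $\psi-\chi$ is a nonempty sum of positive roots. Call $\chi\in\Wt(V)$ \emph{shallow} if
\[
\sum_{\psi>\chi}m_\psi\leq|\Phi^+|,
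\]
and let $\omega(V)$ be the number of shallow weights. The input of our algorithm is the root datum of $G$ and the list of weights with their multiplicities. Let $N$ be its length in bits.

\begin{theo}\label{th:algo}
A deterministic algorithm computes, for any $G$ and $V$, the linear span of $\Cc(V)$ and one inequality for each facet, in time
\[
(\omega(V)+\dim G+1)^{O(\rk G)}\,N^{O(1)}.
\]
\end{theo}

In the two physical families, this bound is polynomial in the size of the answer over the following ranges.

\begin{theo}\label{th:main}
\begin{enumerate}[label=(\roman*)]
\item There are constants $c,C>0$ such that, for $n\geq2$,
\[
\Big(\frac{c\,n}{\log n}\Big)^{n}\leq F(n,n,n)\leq\big(C\,n\log^2n\big)^{3n}.
\]
The minimal list of inequalities of $\Kron(n,n,n)$ can be computed deterministically in time $O\big((Cn\log^2n)^{3n}\big)$, hence in time $F(n,n,n)^{3+o(1)}$.
\item Fix $s\geq3$ and $\kappa\geq1$. For the formats $d_1\geq\dots\geq d_s$ with $d_3\geq3$ and $d_1\leq\kappa d_2$, the Kronecker cone has $d_1^{\Theta(d_1)}$ facets.
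\item Fix $\varepsilon>0$. For $\varepsilon d\leq r\leq(1-\varepsilon)d$, the cone $\Cc(\bigwedge^r\CC^d)$ has $d^{\Theta(d)}$ facets.
\end{enumerate}
In cases (ii) and (iii), the algorithm of Theorem~\ref{th:algo} runs in time polynomial in the number of facets.
\end{theo}

Since the list is factorially long, one also wants to test one inequality without computing the others. For this, we assume that $V$ is given by the rational matrices of root vectors in a basis of weight vectors.

\begin{theo}\label{th:test}
Assume that $\Cc(V)$ has nonempty interior. Given a rational $H\in\lt$, one can decide whether $\langle H,\cdot\rangle\geq0$ defines a general facet of $\Cc(V)$ in randomized polynomial time, with bounded error.
\end{theo}

Theorem~\ref{th:test} rests on a new criterion for birationality, Theorem~\ref{th:bir}. It needs neither boundary divisors nor the kernel of the differential along the ramification divisor.

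\subsection{Algorithm and results}

The algorithm has three steps.
\begin{itemize}
\item {\bf Step 0:} Compute the span of the cone and reduce to the case of nonempty interior (Section~\ref{sec:0}).
\item {\bf Step 1:} List the subspaces of $\lt^*$ that can occur in the recursion (Section~\ref{sec:1}).
\item {\bf Step 2:} Compute the cones attached to these subspaces by increasing dimension, using linear programming (Section~\ref{sec:2}).
\end{itemize}
The recursion is Brion's, in the form that comes out of \cite{VW}. Step~1 is a quantitative version of the pruning by the order on weights in \cite{BDR}. What we add is the control of the whole recursion, the lower bounds on the number of facets, and Theorem~\ref{th:bir}.

Several questions remain open. We do not determine the constant in $\log F(n,n,n)\asymp n\log n$, which lies between $1$ and $3$, and we do not reach time $F^{1+o(1)}$. For Kronecker formats with $d_3=2$ or $d_1\gg d_2$ we only get quasi-polynomial time (Remark~\ref{rem:quasi}). We do not derandomize Theorem~\ref{th:test}. Our bounds are asymptotic, and we make no claim about practical speed compared with the program of \cite{BDR}.

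\bigskip
{\bf Organization of the paper.}
Section~\ref{sec:th} collects the known facts on facets that we use. Sections~\ref{sec:0} to~\ref{sec:2} prove Theorem~\ref{th:algo}. Section~\ref{sec:bir} proves Theorem~\ref{th:test}, and Section~\ref{sec:cones} proves Theorem~\ref{th:main}. Section~\ref{sec:ex} revisits an example of \cite{BDR}.

\section{A theoretic description of the facets}\label{sec:th}

Fix a Hermitian product on $V$ that is invariant under a maximal compact subgroup of $G$ adapted to $T$. Choose root vectors with $e_\beta^*=e_{-\beta}$ and $[e_\beta,e_{-\beta}]=\beta^\vee$. The moment map sends $v$ to the linear form $\mu(v):X\mapsto\langle Xv,v\rangle$ on $\lieg$. We identify $\lt^*$ with forms that vanish on the root spaces. By Mumford's theorem \cite{NM},
\[
\Cc(V)=\mu(V)\cap\lt^*_+.
\]

Let $H\in\lt$ be rational and nonzero. Denote by $V^{H<0}$, $V^H$ and $V^{H\geq0}$ the sums of the weight spaces on which $H$ is negative, zero and nonnegative. Let $G^H$ be the centralizer of $H$, with Borel subgroup $B\cap G^H$, and set
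\[
\Cc^H=\Cc(V^H,G^H)\subset H^\perp.
\]
Let $U_H$ be the unipotent group whose Lie algebra $\lu_H$ is spanned by the $e_{-\beta}$ with $\beta\in\Phi^+$ and $\langle H,\beta\rangle>0$. For $x\in V^H$, consider the maps
\[
M_H(x):\lu_H\to V^{H<0},\ \xi\mapsto\xi x,
\qquad
\pi_H:U_H\times V^{H\geq0}\to V,\ (u,v)\mapsto uv.
\]
Call $H$ \emph{balanced} if $\dim\lu_H=\dim V^{H<0}$. In that case, set $J_H=\det M_H\in\CC[V^H]$.

In the notation of \cite{BDR}, our cone is the image of theirs under $\lambda\mapsto\lambda^*$. Moreover $H=-w\tau$, and $\pi_H$ is the conjugate of $\pi_{\tau,w}$ by $w$.

\begin{theo}\label{th:known}
Assume that $\Cc(V)$ has nonempty interior, and let $H$ be the inner normal of a general facet. Then
\begin{enumerate}[label=(\alph*)]
\item $H$ is balanced and $J_H\neq0$ \cite[Theorem~1.1]{VW};
\item $\pi_H$ is birational (\cite{Res10}; in this form, \cite[Theorem~1]{BDR}).
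\end{enumerate}
\end{theo}

The next two lemmas are slight variants of statements in \cite[Section~3]{VW}. We include their short proofs.

\begin{lemma}\label{lem:valid}
If $M_H(x)$ is surjective for some $x\in V^H$, then $H\geq0$ on $\Cc(V)$ and $\Cc(V)\cap H^\perp=\Cc^H\cap\lt^*_+$.
\end{lemma}

\begin{proof}
The differential of $\pi_H$ at $(1,x)$ is onto, so $\pi_H$ is dominant. A $B^-$-eigenfunction $f\in\CC[V]$ of weight $\lambda$ is $U_H$-invariant. Hence its restriction to $V^{H\geq0}$ is nonzero, and $\langle H,\lambda\rangle\geq0$. If equality holds, this restriction involves only the coordinates of $V^H$, so $\lambda\in\Cc^H$.

Conversely, for $y\in V^H$ the form $\mu(y)$ vanishes on the root spaces outside $G^H$. It therefore agrees with the moment map of $G^H$, and $\Cc^H\cap\lt^*_+\subset\Cc(V)$.
\end{proof}

\begin{lemma}\label{lem:inertia}
Let $x\in V^H$ with $\mu(x)=\lambda\in\lt^*$, and set
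\[
\Psi=\{\beta\in\Phi:\langle H,\beta\rangle>0,\ \langle\beta^\vee,\lambda\rangle>0\}.
\]
Then $\xi\mapsto\xi x$ embeds the span of the $e_{-\beta}$, $\beta\in\Psi$, in $V^{H<0}$.
\end{lemma}

\begin{proof}
For $\xi=\sum_{\beta\in\Psi}c_\beta e_{-\beta}\neq0$, we have
\[
\|\xi x\|^2-\|\xi^*x\|^2=\mu(x)([\xi^*,\xi])=\sum_\beta|c_\beta|^2\langle\beta^\vee,\lambda\rangle>0.\qedhere
\]
\end{proof}

We deduce a form of Brion's criterion \cite{Bri}.

\begin{prop}\label{prop:crit}
Assume that $\Cc(V)$ has nonempty interior. Then $H$ is the inner normal of a general facet if and only if
\begin{enumerate}[label=(\Alph*)]
\item $H$ is balanced;
\item $\Cc^H$ spans $H^\perp$;
\item $\Cc^H$ meets the interior of $\lt^*_+$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are necessary by Theorem~\ref{th:known}(a) and Lemma~\ref{lem:valid}. Conversely, choose $x\in V^H$ with $\mu(x)$ strictly dominant. By Lemma~\ref{lem:inertia} the map $M_H(x)$ is injective, hence bijective. By Lemma~\ref{lem:valid}, $H$ defines a face of $\Cc(V)$ that contains a neighbourhood of $\mu(x)$ in $\Cc^H$. This face spans $H^\perp$.
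\end{proof}

\section{Step 0: The span of the cone}\label{sec:0}

The span can be read off the weights. The procedure is the one used by Knop \cite{Kno} for multiplicity free spaces.

\begin{lemma}\label{lem:span}
The span of $\Cc(V)$ can be computed deterministically in time $N^{O(1)}$.
\end{lemma}

\begin{proof}
If the derived group of $G$ acts trivially, then $\Cc(V)$ is generated by the weights. Otherwise, choose a weight $\chi$ that maximizes the sum of the positive coroots. It is a highest weight, and it is not orthogonal to all coroots. Let $G_\chi$ be the Levi subgroup whose coroots are orthogonal to $\chi$, and let $R$ be the unipotent radical of $G_\chi B^-$.

By the local structure theorem \cite[\S1]{BLV}, there are a linear $B^-$-eigenfunction $f$ of weight $\chi$ and a $G_\chi$-submodule $V'\subset V$ such that the action map
\[
R\times\{v\in V':f(v)\neq0\}\longrightarrow\{v\in V:f(v)\neq0\}
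\]
is an isomorphism. The weights of $V'$ are obtained from those of $V$ by removing one copy of $\chi-\beta$ for each $\beta\in\Phi^+$ with $\langle\beta^\vee,\chi\rangle>0$.

Restriction identifies the $B^-$-eigenfunctions in $\CC[V][1/f]$ with the $(B^-\cap G_\chi)$-eigenfunctions in $\CC[V'][1/f]$, and it preserves weights. So $\Cc(V,G)$ and $\Cc(V',G_\chi)$ have the same span. We replace $(G,V)$ by $(G_\chi,V')$ and repeat. The semisimple rank drops each time.
\end{proof}

Suppose now that $\Cc(V)$ has empty interior. Let $\zeta_1,\dots,\zeta_l$ be a basis of the character group of $G$, and set
\[
\widetilde V=V\oplus V_1,\qquad V_1=\lieg\oplus\CC\oplus\CC_{\zeta_1}\oplus\dots\oplus\CC_{\zeta_l}.
\]
Let $G\times\CC^*$ act, where $\CC^*$ acts trivially on $V$ and by scalars on $V_1$.

\begin{lemma}\label{lem:pad}
The cone $\Cc(\widetilde V)$ has nonempty interior, and its section by the hyperplane where the last coordinate vanishes is $\Cc(V)$. Moreover $\omega(\widetilde V)\leq\omega(V)+\dim G+1$.
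\end{lemma}

\begin{proof}
The cone contains $(0,1)$ and the points $(\zeta_i,1)$. In $\lieg$, a combination $\sum t_\alpha e_\alpha$ of simple root vectors has moment $\sum|t_\alpha|^2\|e_\alpha\|^2\alpha$, since a difference of simple roots is not a root. So every dominant element of the span of the roots is the first component of a point of the cone. These points together span the whole space.

The polynomials of $\CC^*$-weight zero are those of $\CC[V]$, which gives the section. Finally, $V_1$ has at most $\dim G+1$ distinct weights, and none is comparable with a weight of $V$.
\end{proof}

Given the inequalities of $\Cc(\widetilde V)$, we restrict them to the span of $\Cc(V)$ and discard the redundant ones one at a time by linear programming. This takes time polynomial in $N$ and in their number. It is therefore enough to prove Theorem~\ref{th:algo} when $\Cc(V)$ has nonempty interior, which we assume in Sections~\ref{sec:1} and~\ref{sec:2}.

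\section{Step 1: A finite list of subspaces}\label{sec:1}

\subsection{Aim}

Let $E\subset\lt^*$ be a subspace spanned by weights of $V$. Let $G_E\supset T$ be the Levi subgroup with roots $\Phi\cap E$, and set
\[
V_E=\bigoplus_{\chi\in E}V_\chi,\qquad \Cc_E=\Cc(V_E,G_E)\subset E.
\]
Call $E$ \emph{full} if $\Cc_E$ spans $E$. This can be tested by Lemma~\ref{lem:span}.

The subtorus of $T$ on which $E$ vanishes is central in $G_E$ and acts trivially on $V_E$. After dividing by it, Proposition~\ref{prop:crit} applies to any full $E$. It expresses the general facets of $\Cc_E$ through the cones $\Cc_{E'}$, for full hyperplanes $E'\subset E$. There can be too many subspaces: for $\bigwedge^{d/2}\CC^d$, the obvious bound is $2^{O(d^2)}$. We show that the recursion needs far fewer.

\subsection{Mathematical background}

Call a subspace $E$ spanned by weights \emph{shallow} if there is $H\in\lt$ such that
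\begin{equation}\label{eq:shallow}
\begin{gathered}
H^\perp\cap(\Wt(V)\cup\Phi)=E\cap(\Wt(V)\cup\Phi),\\
\dim V^{H<0}+|\Phi^+\cap E|\leq|\Phi^+|.
\end{gathered}
\end{equation}
The whole space $\lt^*$ is shallow, with $H=0$.

\begin{lemma}\label{lem:hered}
Let $E$ be shallow. Let $H'\in E^*$ be balanced for $(G_E,V_E)$, and assume that its kernel $E'$ is spanned by weights. Then $E'$ is shallow.
\end{lemma}

\begin{proof}
Take $H$ as in \eqref{eq:shallow}, extend $H'$ to an element of $\lt$, and let $\varepsilon>0$ be small. The weights and roots killed by $H+\varepsilon H'$ are those in $E'$. The negative part of $V$ for $H+\varepsilon H'$ is $V^{H<0}\oplus V_E^{H'<0}$. Since $H'$ is balanced,
\[
\dim V_E^{H'<0}\leq|\Phi^+\cap E|-|\Phi^+\cap E'|.
\]
Adding this to \eqref{eq:shallow} gives the required inequality.
\end{proof}

\begin{lemma}\label{lem:gen}
Every shallow subspace is a $W$-translate of a subspace spanned by shallow weights and simple roots.
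\end{lemma}

\begin{proof}
Shallowness of subspaces is $W$-invariant. So we may assume that the element $H$ of \eqref{eq:shallow} is nonpositive on the simple roots.

Let $\chi\in\Wt(V)\cap E$. Choose $\chi'$ maximal among the weights obtained from $\chi$ by adding a sum of simple roots of $E$. If $\psi>\chi'$ is a weight, maximality shows that $\psi-\chi'$ involves a simple root outside $E$. Hence $\langle H,\psi\rangle<0$. Since $\dim V^{H<0}\leq|\Phi^+|$, the weight $\chi'$ is shallow. Thus $\chi$ lies in the span of the shallow weights and simple roots that belong to $E$.
\end{proof}

\subsection{Application to the algorithm}

Enumerate the sets of at most $\rk G$ shallow weights and simple roots, and the $W$-translates of their spans. An element of $W$ is determined by the images of the simple roots, so $|W|\leq(\dim G)^{\rk G}$. We obtain at most
\begin{equation}\label{eq:count}
(\omega(V)+\dim G+1)^{2\rk G}
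\end{equation}
subspaces. We store them in reduced echelon form, sort them, and keep those that are spanned by weights and full. The resulting list $\Lc$ contains every full shallow subspace.

\section{Step 2: Select the facets}\label{sec:2}

To each $E\in\Lc$ we attach a set $I(E)$ of linear forms on $E$, initially empty. Let $P_E$ be the cone of the $G_E$-dominant elements of $E$ on which all the forms of $I(E)$ are nonnegative.

Run through the $E'\in\Lc$ by increasing dimension. For each weight $\chi\notin E'$ such that $E=E'+\RR\chi$ belongs to $\Lc$, there are two forms $H\in E^*$ with kernel $E'$, up to a positive scalar. Add such a form to $I(E)$, if it is not already there, when both of the following hold:
\begin{enumerate}
\item $H$ is balanced for $(G_E,V_E)$;
\item some $\lambda\in P_{E'}$ satisfies $\langle\beta^\vee,\lambda\rangle\geq1$ for all $\beta\in\Phi^+\cap E$.
\end{enumerate}

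\begin{prop}\label{prop:run}
Let $\Lc$ be any list of full subspaces that contains all the full shallow ones. At the end of this procedure, $I(\lt^*)$ is the set of inner normals of the general facets of $\Cc(V)$. The running time is $|\Lc|\,N^{O(1)}$.
\end{prop}

\begin{proof}
We show by induction on $\dim E$ that, for every shallow $E\in\Lc$, the set $I(E)$ consists of the inner normals of the general facets of $\Cc_E$. This implies $P_E=\Cc_E$.

Let $H\in E^*$ be balanced with kernel $E'\in\Lc$. By Lemma~\ref{lem:hered}, $E'$ is shallow. So $P_{E'}=\Cc_{E'}$ at the time when $E'$ is processed. By Proposition~\ref{prop:crit}, $H$ is accepted exactly when it defines a general facet.

Conversely, let $H$ be the inner normal of a general facet of $\Cc_E$. It is balanced, and its kernel $E'$ is spanned by $\Cc_{E'}$. So $E'$ is spanned by weights and is full. It is shallow by Lemma~\ref{lem:hered}, hence belongs to $\Lc$. As $E$ is spanned by weights, $E=E'+\RR\chi$ for some weight $\chi$. Therefore $H$ is examined. This completes the induction. The values computed for subspaces that are not shallow play no role in it.

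All subspaces and forms have bit size $N^{O(1)}$. Each $E'$ produces at most $2|\Wt(V)|$ forms, so $\sum_E|I(E)|\leq2|\Wt(V)||\Lc|$. Each cone $P_{E'}$ occurs in at most $2|\Wt(V)|$ linear programs. The ellipsoid method \cite[Chapter~6]{GLS} solves such a program with $N^{O(1)}$ passes through its constraints, hence in time $(1+|I(E')|)N^{O(1)}$. Summing over $E'$ gives the bound.
\end{proof}

One more linear program for each simple root decides whether the corresponding wall is a facet. Together with \eqref{eq:count} and Step~0, this proves Theorem~\ref{th:algo}.

\section{Deciding birationality}\label{sec:bir}

\subsection{Aim}

We now test a single $H$ without computing any cone. Assume that $H$ is balanced and that $J=J_H$ is nonzero. Both $\lu_H$ and $V^{H<0}$ are stable under $B^-\cap G^H$, so $J$ is an eigenfunction of this group. The group is connected, so the irreducible factors $h_1,\dots,h_m$ of $J$ are eigenfunctions too. Their weights $\chi_1,\dots,\chi_m$ belong to $\Cc^H$.

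Vergne and Walter observed that the weight of $J$ lies in $\Cc^H$. We show that the weights of its separate factors decide birationality. The way we produce an eigenfunction from the exceptional locus is close to arguments of Belkale--Kumar--Ressayre \cite{BKR} and Belkale \cite{Bel}.

Call a simple root $\alpha$ a \emph{descent} of $H$ if $\langle H,\alpha\rangle>0$.

\begin{theo}\label{th:bir}
Assume that $\Cc(V)$ has nonempty interior, that $H$ is balanced, that $J\neq0$, and that $\Cc^H$ spans $H^\perp$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $H$ is the inner normal of a general facet;
\item $\pi_H$ is birational;
\item there are $a_1,\dots,a_m\geq0$ such that $\lambda=\sum a_i\chi_i$ is dominant and $\langle\alpha^\vee,\lambda\rangle>0$ for every descent $\alpha$.
\end{enumerate}
\end{theo}

\subsection{Proof of the criterion}

The implication (a)$\Rightarrow$(b) is Theorem~\ref{th:known}(b).

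\medskip
\noindent\underline{(b)$\Rightarrow$(c).}
Write $v\in V^{H\geq0}$ as $v_0+v_+$, with $v_0\in V^H$ and $v_+\in V^{H>0}$. The differential of $\pi_H$ at $(1,v)$ is the identity on $V^{H\geq0}$. It induces the map $\xi\mapsto\xi v_0+\xi v_+$ from $\lu_H$ to $V/V^{H\geq0}$. The first term preserves the $H$-degree and the second raises it. Since $J\neq0$, the graded pieces of the two spaces have equal dimensions. So the matrix is block triangular with determinant $J(v_0)$. By $U_H$-equivariance, $\pi_H$ is \'etale exactly on the affine open set
\[
X^\circ=U_H\times\{v\in V^{H\geq0}:J(v_0)\neq0\}.
\]

Let $P$ be the parabolic subgroup with Lie algebra $\lieg^{H\geq0}$. For a closed subgroup $Q\supset B^-$, set
\[
X_Q=\{(gP,v):g\in Q,\ v\in gV^{H\geq0}\}\subset G/P\times V.
\]
The orbit map identifies $U_H$ with the cell $B^-P/P$. Hence $\pi_H$ identifies with the $B^-$-equivariant projection $X_{B^-}\to V$, and $X^\circ$ is $B^-$-stable.

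By Zariski's main theorem, $\pi_H$ maps $X^\circ$ isomorphically onto an open set $\Omega\subset V$. As $\Omega$ is affine, its complement is empty or of pure codimension one. So $\Omega=\{f\neq0\}$ for a polynomial $f$. Since $\Omega$ is $B^-$-stable, $f$ is a $B^-$-eigenfunction, and its weight $\lambda$ is dominant. The restriction of $f$ to $V^{H\geq0}$ has no zero outside $\{J(v_0)=0\}$. It is therefore a scalar multiple of $\prod h_i(v_0)^{a_i}$ with $a_i\geq0$, and $\lambda=\sum a_i\chi_i$.

Suppose that $\langle\alpha^\vee,\lambda\rangle=0$ for a descent $\alpha$. Let $Q$ be the minimal parabolic subgroup with Lie algebra $\mathfrak b^-\oplus\CC e_\alpha$. Then $f$ is an eigenfunction of $Q$, so $\Omega$ is $Q$-stable. Since $e_\alpha\in\lieg^{H\geq0}$, the orbits $QP/P$ and $B^-P/P$ have the same dimension. Thus $X_{B^-}$ is dense and open in $X_Q$, and the $Q$-equivariant projection $X_Q\to V$ is birational.

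Let $\varphi:\Omega\to X^\circ\subset X_Q$ be the inverse of $\pi_H$. The identity $\varphi(gv)=g\varphi(v)$ holds on a dense open subset of $Q\times\Omega$, hence everywhere. So $X^\circ$ is $Q$-stable, and so is its image $B^-P/P$ in $G/P$. But this image is an affine space, whereas the orbit of the base point under the $\SL_2$ attached to $\alpha$ is a projective line. This contradiction proves (c).

\medskip
\noindent\underline{(c)$\Rightarrow$(a).}
We have $\lambda\in\Cc^H$. A positive root $\beta$ with $\langle H,\beta\rangle>0$ has a descent in its support, so $\langle\beta^\vee,\lambda\rangle>0$. There are exactly $\dim V^{H<0}$ such roots, since $H$ is balanced. The same strict inequalities hold for every $\lambda'\in\Cc^H$ close to $\lambda$.

We claim that such a $\lambda'$ is dominant. Let $\gamma$ be a simple root.
\begin{itemize}
\item If $\langle H,\gamma\rangle>0$, we have just seen that $\langle\gamma^\vee,\lambda'\rangle>0$.
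\item If $\langle H,\gamma\rangle=0$, then $\langle\gamma^\vee,\lambda'\rangle\geq0$ because $\lambda'$ is $G^H$-dominant.
\item If $\langle H,\gamma\rangle<0$ and $\langle\gamma^\vee,\lambda'\rangle<0$, then $-\gamma$ is one more root in the set $\Psi$ that Lemma~\ref{lem:inertia} attaches to $\lambda'$. This gives $|\Psi|>\dim V^{H<0}$, contrary to that lemma.
\end{itemize}
The claim follows. By Lemma~\ref{lem:valid}, $H$ defines a face of $\Cc(V)$ that contains a neighbourhood of $\lambda$ in $\Cc^H$. This face is thus a facet.

If it were in a wall, $H$ would be a positive multiple of a simple coroot $\alpha^\vee$. Then $\alpha$ would be a descent, and $\langle\alpha^\vee,\lambda\rangle>0$ would contradict $\lambda\in H^\perp$. So the facet is general.\qed

\subsection{Application: proof of Theorem~\ref{th:test}}

By Theorem~\ref{th:known}(a) and Proposition~\ref{prop:crit}, we may reject $H$ unless it is balanced, $\Cc^H$ spans $H^\perp$, and $J\neq0$. The first two tests are deterministic, by Lemma~\ref{lem:span}. The third is an evaluation of a determinant at a random integer point.

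The polynomial $J$ has degree at most $|\Phi^+|$ and can be evaluated in polynomial time. The algorithm of Kaltofen and Trager \cite{KT} then constructs, in randomized polynomial time with bounded error, polynomial-time evaluation procedures for its irreducible factors over $\QQ$. Galois conjugate complex factors have the same weight. So the weights of the rational factors generate the same cone as $\chi_1,\dots,\chi_m$.

For a rational factor $h$ of weight $\chi$, choose a random $x$ with $h(x)\neq0$. For $\xi\in\lt$,
\[
\langle\xi,\chi\rangle\,h(x)=\frac{d}{dt}\Big|_{t=0}h(x+t\,\xi x),
\]
and the right side is computed by interpolation. This gives $\chi$. Condition (c) of Theorem~\ref{th:bir} is now a linear program of polynomial size.\qed

\section{The Kronecker and fermionic cones}\label{sec:cones}

\subsection{Upper bounds}\label{sec:upper}

{\bf Kronecker case.}
For fixed $s$ we have $\omega(V)\leq d_1^s$ and $\rk G\leq sd_1$. Theorem~\ref{th:algo} therefore gives time $d_1^{O(d_1)}$, and so at most that many facets.

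For $\Kron(n,n,n)$ we refine Step~1. Replace $G$ by its image in $\GL(V)$, so that $\lt^*$ is the space of triples with equal coordinate sums. Let $p=(p_1\geq\dots\geq p_n\geq0)$, with coordinate sum $|p|$. The cone contains $(p,p,p)$ and the three permutations of $((|p|,0,\dots,0),p,p)$. These points span $\lt^*$, so the interior is nonempty.

The weight indexed by $(i,j,k)$ has $ijk-1$ weights above it. If it is shallow, then $ijk\leq2n^2$, so it belongs to
\[
S=\{(i,j,k):\lfloor\log_2i\rfloor+\lfloor\log_2j\rfloor+\lfloor\log_2k\rfloor\leq\log_2(2n^2)\}.
\]
The elements of $S$ satisfy $ijk\leq16n^2$. Hence
\[
|S\cup\Phi|\leq M:=19n^2(1+\ln n)^2.
\]

A translate $wS$ depends only on the images of the dyadic intervals $[2^l,2^{l+1})\cap[1,n]$ under the three permutations. Choose these images from the last interval to the first. For each permutation there are at most $2^n\prod_{l<\lfloor\log_2n\rfloor}2^{2^{l+1}}\leq8^n$ possibilities.

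By Lemma~\ref{lem:gen}, every shallow subspace is spanned by at most $3n$ elements of some $wS\cup\Phi$. We can thus enumerate a list $\Lc$ as in Proposition~\ref{prop:run} from at most
\[
8^{3n}\Big(\frac{eM}{3n}\Big)^{3n}=\big(O(n\log^2n)\big)^{3n}
\]
candidates. Each general facet spans a different member of $\Lc$, and there are fewer than $3n$ walls. This proves both upper bounds in Theorem~\ref{th:main}(i).

\medskip
{\bf Fermionic case.}
The weights of $\bigwedge^r\CC^d$ correspond to the partitions in an $r\times(d-r)$ box. The weights above a given one correspond to its proper subpartitions.

Encode a partition by the sequence of pairs $(u_i,v_i)$ of positive integers defined as follows. The number $v_i$ is the multiplicity of the $i$th distinct nonzero part, and $u_i$ is the gap from that part to the next smaller part, or to $0$. The parts of the $i$th group can be lowered by at most $u_i$, independently for the different groups. So there are at least $\prod(u_iv_i+1)$ subpartitions. For a shallow weight this product is at most $d^2$. Moreover
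\[
\theta:=\sum_{u,v\geq1}(uv+1)^{-3}\leq\tfrac18+\zeta(3)^2-1<0.6.
\]
Hence
\[
\omega(V)\leq\sum_{\text{sequences}}\Big(\frac{d^2}{\prod(u_iv_i+1)}\Big)^3=\frac{d^6}{1-\theta}\leq3d^6.
\]
The input has length $2^{O(d)}$. Theorem~\ref{th:algo} gives time $d^{O(d)}$ for every $r$.

\subsection{Lower bounds in the Kronecker case}

A face of a polyhedral cone, a section by a linear subspace, and a tangent cone at a point have no more facets than the cone itself. In particular $F(d_1,\dots,d_s)$ is nondecreasing in each $d_i$.

Let $\Sym_m$ permute the coordinates of the middle factor, and set
\[
\Kc(k,m,p)=\sum_{\sigma\in\Sym_m}\sigma\Kron(k,m,p)\subset\RR^k\times\RR^m\times\RR^p.
\]
Exchanging the outer factors identifies $\Kc(k,m,p)$ with $\Kc(p,m,k)$. We show that this symmetric cone appears as a tangent cone of a face of a Kronecker cone. Each of its facets then contributes a whole $\Sym_m$-orbit.

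The face is given by one of Klyachko's basic inequalities \cite{Kly}. Splitting off one eigenvector and applying Horn-type inequalities is also the method by which Morelli \cite{Mor} constructs valid inequalities.

\begin{prop}\label{prop:face}
For all $k,m,p\geq1$, we have $F(k+1,m,m+p)\geq F(\Kc(k,m,p))$.
\end{prop}

\begin{proof}
Write the points of $\Kron(k+1,m,m+p)$ as $((u_0,u),\beta,(g,\nu))$, with $u\in\RR^k$, $g\in\RR^m$ and $\nu\in\RR^p$. Take a tensor with these spectra, and let $\rho$ be its marginal on the first two factors. Up to zeros, $\rho$ has spectrum $(g,\nu)$.

Let $z$ be a unit eigenvector of the first marginal for $u_0$, and let $\Pi$ be the orthogonal projector onto $z\otimes\CC^m$. By Ky Fan's maximum principle, $u_0=\tr(\Pi\rho)\leq|g|$. So the equation $u_0=|g|$ defines a face $\Fc$. We use the linear coordinates $(g;u,\delta,\nu)$ on it, where $\delta=\beta-g$.

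At a point of $\Fc$, the projector $\Pi$ maximizes $\tr(\Pi\rho)$ among projectors of rank $m$. Hence it commutes with $\rho$. We get $\rho=X\oplus Y$, where $X$ acts on $z\otimes\CC^m$ with spectrum $g$, and $Y$ acts on $z^\perp\otimes\CC^m$ with spectrum $\nu$, up to zeros. The first marginal of $Y$ has spectrum $u$. Let $y$ be the spectrum of its second marginal $Y_2$, so that $(u,y,\nu)\in\Kron(k,m,p)$.

Now $\beta$ is the spectrum of $X+Y_2$. By Lidskii's theorem \cite[Section~III.4]{Bha}, $\delta$ lies in the convex hull of $\Sym_m\,y$. Therefore
\[
\Fc\subset\RR^m\times\Kc(k,m,p).
\]

Conversely, let $g_1>\dots>g_m>0$, $(u,y,\nu)\in\Kron(k,m,p)$ and $\sigma\in\Sym_m$. Choose $\psi'\in z^\perp\otimes\CC^m\otimes\CC^p$ with marginals $\diag(u)$, $\diag(\sigma y)$ and $\diag(\nu)$. Here $\CC^p$ is spanned by the last $p$ basis vectors of $\CC^{m+p}$. Set
\[
\psi=z\otimes\sum_{j=1}^m\sqrt{g_j}\,e_j\otimes e_j+\sqrt\varepsilon\,\psi'.
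\]
The two summands are orthogonal in both the first and the third factor, so their marginals add. For small $\varepsilon\geq0$ the diagonal entries are in nonincreasing order, and $\psi$ gives the point $(g;\varepsilon u,\varepsilon\sigma y,\varepsilon\nu)$ of $\Fc$.

Since $g$ can vary in an open set, the tangent cone of $\Fc$ at $(g;0,0,0)$ is $\RR^m\times\Kc(k,m,p)$.
\end{proof}

We next find facets of $\Kc(k,m,p)$ for $p\leq km$. They are of the kind given by Klyachko's extremal edges \cite{Kly} and by the lineup polytopes of Castillo and Labb\'e \cite{CL}.

Let $a_1<\dots<a_k$, and let $b\in\RR^m$ be nonconstant, with its entries in any order. Let $s_1\leq s_2\leq\cdots$ be the sums $a_i+b_j$. A \emph{tie} is a relation
\[
a_i+b_j=a_{i'}+b_{j'}
\]
whose common value is at most $s_p$. Call $(a,b)$ \emph{rigid} if every pair $(a',b')$ that satisfies the linear equations of all its ties is obtained from a multiple of $(a,b)$ by adding a constant to each of the two vectors.

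\begin{lemma}\label{lem:rigid}
If $(a,b)$ is rigid, then
\begin{equation}\label{eq:lineup}
\sum_ia_iu_i+\sum_jb_j\delta_j\geq\sum_{l=1}^ps_l\nu_l
\end{equation}
defines a facet of $\Kc(k,m,p)$. This facet determines $b$ up to a positive factor and an additive constant.
\end{lemma}

\begin{proof}
A point $(u,\delta,\nu)$ of $\sigma\Kron(k,m,p)$ comes from a positive semidefinite operator $\rho$ on $\CC^k\otimes\CC^m$ with spectrum $\nu$ and marginals $\diag(u)$, $\diag(\delta)$. The left side of \eqref{eq:lineup} is the trace of $\rho$ against $\diag(a)\otimes1+1\otimes\diag(b)$. This trace is at least $\sum s_l\nu_l$. So the inequality is valid.

Call a set $I$ of cells $(i,j)$ \emph{initial} if $|I|\leq p$ and no cell outside $I$ has a smaller sum than a cell of $I$. The diagonal projector onto $I$ has diagonal marginals, given by the row counts $u$ and the column counts $\delta$ of $I$. Since $a$ is strictly increasing, $u$ is nonincreasing. So $(u,\delta,1^{|I|})$ belongs to $\Kc(k,m,p)$, and it gives equality in \eqref{eq:lineup}.

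Suppose that a form $\sum a'_iu_i+\sum b'_j\delta_j-\sum s'_l\nu_l$ vanishes at all these points. Consider a tie with value $s$. Fewer than $p$ cells have sum less than $s$. Adding either of the two tied cells to them gives two initial sets of the same size. Hence $(a',b')$ satisfies the equation of the tie.

By rigidity, we may subtract a multiple of the form in \eqref{eq:lineup} and use the relations $|u|=|\delta|=|\nu|$ to arrange $a'=0$ and $b'=0$. Initial sets of sizes $1,\dots,p$ then give $s'=0$. So the equality points span a hyperplane of the space $|u|=|\delta|=|\nu|$.

A single cell $(1,j)$ with $b_j$ maximal gives a point of the cone at which \eqref{eq:lineup} is strict. Thus the cone spans this space, and \eqref{eq:lineup} defines a facet. A facet determines its form up to a positive factor and the relations $|u|=|\delta|=|\nu|$, which proves the last assertion.
\end{proof}

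\begin{prop}\label{prop:lower}
For $m\geq2$, we have
\[
F(3,m,3m)\geq m!\qquad\text{and}\qquad F(2,m,2m)\geq2^m-2.
\]
For integers $q\geq1$ and $n\geq4q+1$, we have
\[
F(n,n,n)\geq q^{\,n-4q-1}.
\]
\end{prop}

\begin{proof}
In each of the three families below, the minimum and maximum of $b$ are fixed. By Lemma~\ref{lem:rigid}, different rigid choices of $b$ give different facets. We then apply Proposition~\ref{prop:face}.

For the first bound, take $k=2$, $p=2m$ and $a=(0,1)$, and let $b$ be any permutation of $(0,\dots,m-1)$. The ties $a_2+v=a_1+(v+1)$ show that $(a,b)$ is rigid.

For the second, take $k=1$ and $p=m$, and let $b$ be any nonconstant vector in $\{0,1\}^m$. The ties force $b'$ to be constant on the two level sets of $b$, so the pair is rigid.

For the third, set $k=3$, $m=n-2q-1\geq2q$ and $p=m+2q=n-1$. Take
\[
a=(0,q,q+1),\qquad b=(0,1,\dots,2q-1,b_{2q+1},\dots,b_m),
\]
where the last $m-2q$ entries are arbitrary in $\{q,\dots,2q-1\}$. The number of cells with sum less than $2q$ is $m+q+(q-1)=p-1$. So every coincidence of sums with value at most $2q$ is a tie.

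Let $(a',b')$ satisfy the ties. Those within the first row show that $b'_j$ depends only on the value $v=b_j$; write it $b'(v)$. For $0\leq v\leq q-1$ we also have the ties
\[
a_2+(v+1)=a_3+v,\qquad a_1+(q+v)=a_2+v.
\]
Put $t=a'_3-a'_2$. The first family gives $b'(v)=b'(0)+vt$ for $v\leq q$. The second, at $v=0$, gives $a'_2-a'_1=qt$. It then gives $b'(v)=b'(0)+vt$ for all $v\leq2q-1$. So $(a,b)$ is rigid.

Thus $\Kc(p,m,3)\simeq\Kc(3,m,p)$ has at least $q^{m-2q}=q^{n-4q-1}$ facets. By Proposition~\ref{prop:face}, so has $\Kron(p+1,m,m+3)$. All three dimensions are at most $n$.
\end{proof}

For large $n$, take $q=\lfloor n/\ln n\rfloor$. Then $q^{4q+1}\leq ne^{4n}$, so $F(n,n,n)\geq(cn/\log n)^n$. Decreasing $c$ covers the remaining values of $n$. This completes the proof of Theorem~\ref{th:main}(i).

If $d_3\geq3$ and $d_2\geq6$, the first bound gives $F(d_1,\dots,d_s)\geq\lfloor d_2/3\rfloor!$. With Section~\ref{sec:upper}, this proves Theorem~\ref{th:main}(ii).

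\begin{remark}\label{rem:quasi}
Fix $s\geq3$ and take any format $d_1\geq\dots\geq d_s$ with $d_3\geq2$. Replacing $d_1$ by $\min(d_1,d_2\cdots d_s)$ only removes coordinates that vanish on the cone. The running time is then $\exp(O(d_2^{s-1}\log d_2))$, while $F\geq2^{\lfloor d_2/2\rfloor}-2$. So the time is quasi-polynomial in $F$ for all these formats.
\end{remark}

\subsection{Lower bound in the fermionic case}

\begin{prop}\label{prop:fermion}
If $r\geq5$ and $d-r\geq4$, then
\[
F\big(\Cc(\textstyle\bigwedge^r\CC^d)\big)\geq F(r-4,\,3,\,d-r-3).
\]
\end{prop}

\begin{proof}
Set $a=r-4$ and $b=d-r-3$. Split the basis of $\CC^d$ into five consecutive blocks, and let $H$ be constant on each:
\[
\begin{array}{c|ccccc}
\text{block}&A&D&Z&\Gamma&R\\ \hline
\text{dimension}&a&3&1&3&b\\
\text{value of }H&0&-1&3&1&2
\end{array}
\]
Consider a basis vector of $V=\bigwedge^r\CC^d$. Suppose that it omits $h_A$ indices of $A$ and $h_D$ indices of $D$, and contains $n_Z$ indices of $Z$ and $n_R$ indices of $R$. It then contains $1+h_A+h_D-n_Z-n_R$ indices of $\Gamma$, and $H$ acts on it by
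\[
h_A+2h_D+2n_Z+n_R-2.
\]
Omitting a common factor $\det A\otimes\det D$, we obtain
\begin{align*}
V^{H<0}&=\Gamma\oplus R\oplus(A^*\otimes\textstyle\bigwedge^2\Gamma),\\
V^H&=Z\oplus(D^*\otimes\textstyle\bigwedge^2\Gamma)\oplus(A^*\otimes\Gamma\otimes R)\oplus(\bigwedge^2A^*\otimes\bigwedge^3\Gamma).
\end{align*}
On the other hand,
\[
\lu_H=\Hom(Z,\Gamma)\oplus\Hom(Z,R)\oplus\Hom(A,D).
\]

Write $x\in V^H$ as $x_1+x_2+x_3+x_4$ along the four summands. Take $x_1\neq0$, $x_2$ of rank $3$, and $x_3=x_4=0$. The first two summands of $\lu_H$ kill $x_2$ and send $x_1$ onto $\Gamma\oplus R$. The third kills $x_1$ and sends $x_2$ onto $A^*\otimes\bigwedge^2\Gamma$. So $M_H(x)$ is surjective. By Lemma~\ref{lem:valid}, $\Cc^H\cap\lt^*_+$ is a face of the fermionic cone.

Put $t=|\lambda|/r$, which equals $\|x\|^2$ when $\lambda=\mu(x)$. Cut the face by the linear conditions
\[
\sum_{i\in A}(t-\lambda_i)=\sum_{i\in R}\lambda_i,\qquad\lambda\text{ is constant on }D.
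\]
The moment map of $G^H$ is additive over the four summands. The two sides of the first condition are $\|x_3\|^2+2\|x_4\|^2$ and $\|x_3\|^2$, so it says that $x_4=0$. The second says that the $3\times3$ matrix $x_2$ has scalar marginals, say equal to $z\geq0$. Then $x_2$ contributes the scalar $2z$ on $\Gamma$.

The section therefore consists of the dominant points of the form
\[
\big(t-u_a,\dots,t-u_1\ \big|\ t-z,\,t-z,\,t-z\ \big|\ t-3z-|u|\ \big|\ 2z+y_1,\,2z+y_2,\,2z+y_3\ \big|\ \nu\big),
\]
where $z\geq0$, $t\geq3z+|u|$ and $(u,y,\nu)\in\Kron(a,3,b)$. This parametrization is linear and injective.

At $t=6$, $z=1$ and $(u,y,\nu)=0$, the five blocks take the values $6,5,3,2,0$. All the dominance conditions between blocks are strict there, and so are the two conditions on $t$ and $z$. The tangent cone of the section at this point is thus $\RR^2\times\Kron(a,3,b)$.
\end{proof}

Let $m=\min(r-4,\lfloor(d-r-3)/3\rfloor)$. When $m\geq2$, Propositions~\ref{prop:lower} and~\ref{prop:fermion} show that the fermionic cone has at least $m!$ facets. If $\varepsilon d\leq r\leq(1-\varepsilon)d$, then $m=\Theta(d)$. With Section~\ref{sec:upper}, this proves Theorem~\ref{th:main}(iii).

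\section{An example}\label{sec:ex}

The example worked out in \cite{BDR} is a candidate inequality for $\Kron(3,3,3)$. In our notation it is
\[
H=(4,3,2\ |\ 0,-1,-2\ |\ 0,-2,-3).
\]
It is shown there that $H$ is balanced, that $\Cc^H$ spans $H^\perp$, and that $J_H$ is a nonzero monomial involving the six coordinates of $V^H$. The inequality is then rejected by examining the kernel of the differential along a component of the ramification divisor.

Theorem~\ref{th:bir} gives the answer directly. Every simple root is a descent, so condition (c) asks for a strictly dominant point in the cone generated by the six weights of $V^H$. Such a point lies in $H^\perp$, and its three components have a common sum $t>0$. But every dominant triple with common sum $t$ satisfies
\[
\langle H,\lambda\rangle\geq\Big(3-1-\frac53\Big)t=\frac t3>0.
\]
So $\pi_H$ is not birational, and the inequality is redundant.

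\end{document}
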